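# Geometric convergence of a delta expansion for quantum anharmonic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-scale delta expansion of Amore, Aranda, De Pace and López for the potentials $\omega^2x^2+g^2x^{2N}$. When its first $k$ orders are combined variationally, energies and wave functions converge like $e^{-ck}$ for every $N$. The energy bound is uniform in the coupling and covers a number of levels proportional to $k$. No choice of trial frequency gives faster than geometric convergence. We also prove convergence at any fixed trial frequency, and convergence of the original prescription for the quartic potential.

## I. Introduction

The Rayleigh–Schrödinger series of an anharmonic oscillator diverges at every nonzero coupling [1]. The linear delta expansion (LDE) rearranges it around an oscillator of adjustable frequency [2], which is usually fixed by the principle of minimal sensitivity (PMS) [3].

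The convergence proofs known to us for such expansions in quantum mechanics concern the quartic potential. Duncan and Jones treated its partition function [4]. Guida, Konishi and Suzuki treated its energies, with an error at order $k$ that is at best $\exp(-ck^{1/3})$, and pointed out the obstacles at higher degree [5]. Geometric rates are known for zero-dimensional integrals [6]. Wave functions were optimized in Ref. [7], without a convergence proof.

Amore, Aranda and De Pace built the large-distance behavior of the wave function into the LDE [8]. With López, they computed the two lowest quartic, sextic and octic levels by minimizing the expectation value of the Hamiltonian [9]. Their evidence is numerical, and they left a proof of convergence as an open problem.

Here we give that proof for the quartic potential, and we strengthen the method so that it converges geometrically for every degree. The perturbative equations are unchanged. We only extend the minimization to the coefficients with which their solutions are added. To our knowledge, this is the first published proof of geometric convergence for an LDE-based approximation to these energies and wave functions, even in the quartic case.

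Diagonalizing in the span of perturbative corrections is an established idea, now often called eigenvector continuation [10]. It was tested numerically on the quartic oscillator in Ref. [11]. The analyses in Ref. [12] concern regular perturbations and do not cover a series with zero radius of convergence. It is also known that suitably scaled Hermite expansions converge geometrically [13]. Lemma 4 below is a version of that fact.

Section II describes the expansion and three estimates of the energy. Section III contains the theorems and their proofs, and Section IV our conclusions.

## II. The method

We put $\hbar=m=1$ and double the Hamiltonian of Ref. [9]:
$$
H=-\frac{d^2}{dx^2}+\omega^2x^2+g^2x^{2N},\qquad N\ge2,\quad g=\sqrt{\mu/N}>0 . \tag{1}
$$
Its eigenvalues are $E_0<E_1<\cdots$, with eigenfunctions $\psi_n$. Errors in wave functions are measured in the energy norm, $\|v\|_Q^2=\int(|v_x|^2+(1+x^{2N})|v|^2)\,dx$, which also controls the supremum norm.

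Let $W=\sqrt{\omega^2+\Omega^2}$ be the trial frequency, and define
$$
y=\sqrt W\,x,\qquad \beta=\frac{\Omega^2}{W^2},\qquad \varepsilon=gW^{-(N+1)/2},\qquad F=\frac{\varepsilon y^{N+1}}{N+1}=\frac{gx^{N+1}}{N+1}.
$$
Then $h=H/W=-\partial_y^2+(1-\beta)y^2+\varepsilon^2y^{2N}$, with eigenvalues $\mathcal E=E/W$. On $y>0$ the ansatz of Refs. [8, 9] is $\psi=e^{-F-y^2/2}\xi$, and their equation reads
$$
\xi''-2y\xi'+(\mathcal E-1)\xi=\delta\left[2F'\xi'+(F''-2yF'-\beta y^2)\xi\right]. \tag{2}
$$
The physical problem is $\delta=1$. Any even polynomial potential $V$ with $V(0)=0$ and leading term $g^2x^{2N}$ gives the same equation, with $\beta$ replaced by the polynomial
$$
\beta=1-\frac{V-g^2x^{2N}}{W^2x^2}. \tag{3}
$$

For $n=0,1$ we expand $\xi=\sum_j\delta^j\xi_{nj}$ and $\mathcal E=\sum_j\delta^j\mathcal E_{nj}$, with $\xi_{n0}=y^n$. Each order is a Hermite equation with a polynomial source. Requiring a polynomial solution fixes $\mathcal E_{nj}$, and fixes $\xi_{nj}$ up to a multiple of $y^n$. We define $\xi_{nj}$, $j\ge1$, to have no $y^n$ term, as Ref. [8] does for the ground state. We write $\varphi_{nj}=e^{-F-y^2/2}\xi_{nj}$, extended to $y<0$ with parity $(-1)^n$.

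Other integration constants multiply $\xi$ by a series $\sum_jc_j\delta^j$. The wave function at order $k$ then becomes $\sum_{j\le k}(c_0+\cdots+c_{k-j})\varphi_{nj}$. Minimizing the energy over these constants is therefore a linear variational problem. We distinguish three estimates at order $k$.

**(a)** $E_n^{\rm a}$ is the expectation value of $H$ in $\psi_n^{(k)}=\sum_{j\le k}\varphi_{nj}$. This is the prescription of Ref. [9].

**(b)** $E_n^{\rm b}$ is the least expectation value in the span of $\varphi_{n0},\dots,\varphi_{nk}$.

**(c)** $E_0^{\rm c},E_2^{\rm c},\dots$ and $E_1^{\rm c},E_3^{\rm c},\dots$ are the even and odd Rayleigh–Ritz values of the quadratic form of $H$ in a space $T_k$. For odd $N$, $T_k$ is the sum of the two spans in (b). For even $N$ we allow the two families to mix on the half-line. That is, $T_k$ is spanned by the functions $e^{-F-y^2/2}\Xi$ on $y>0$, with $\Xi$ a combination of $\xi_{0j},\xi_{1j}$ ($j\le k$), extended evenly or, if $\Xi(0)=0$, oddly.

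Estimate (c) needs matrices of size at most $2k+2$, built from the same kind of moment integrals as (a). The variational principle in each parity sector gives $E_n\le E_n^{\rm c}$, and
$$
E_n\le E_n^{\rm c}\le E_n^{\rm b}\le E_n^{\rm a}\qquad(n=0,1). \tag{4}
$$
Thus the new estimates are never worse than that of Ref. [9]. Parity also explains the variational behavior observed there for the first excited state.

Our analysis starts from the substitution $\xi=e^{\delta F+y^2/2}\chi$. It turns Eq. (2) into
$$
-\chi''+\left[(1-\beta\delta)y^2+\delta^2\varepsilon^2y^{2N}\right]\chi=\mathcal E\chi . \tag{5}
$$
The initial data $(\chi,\chi')$ at $y=0$ are $(1,0)$ for $n=0$ and $(0,1)$ for $n=1$. The $\varphi_{nj}$ are the coefficients of the formal series $e^{(\delta-1)F}\chi$.

Let $\Lambda_n(\lambda)$ be the $n$th eigenvalue of $-\partial_z^2+z^2+\lambda z^{2N}$. For constant $\beta$, scaling gives
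$$
\mathcal E(\delta)=b^{1/2}\Lambda_n(\lambda),\qquad b=1-\beta\delta,\qquad \lambda=\delta^2\varepsilon^2b^{-(N+1)/2}. \tag{6}
$$
Theorems 3 and 4 use two classical results.

**(F1)** [14, 15] In any closed subsector of $|\arg\lambda|<(N+1)\pi/2$, and for small $|\lambda|$, $\Lambda_n$ is holomorphic and
$$\Big|\Lambda_n(\lambda)-\sum_{j<m}\Lambda_{nj}\lambda^j\Big|\le(Cm^{N-1}|\lambda|)^m,\qquad m\ge1 .$$

**(F2)** [14, 16] The $n$th eigenvalue of $-\partial_x^2+\alpha x^2+x^4$ is holomorphic on the union of the sector $|\arg\alpha|<2\pi/3$ and a disc around $\alpha=0$.

## III. Results

Throughout, $k$ is large, and $c,C$ denote positive constants independent of $k$ whose values may change. The main result is the following.

**Theorem 1.** *Let $N\ge2$, let $A$ be sufficiently large in terms of $N$, and put*
$$
W=\max\left\{\sqrt2\,\omega,\ A\,g^{2/(N+1)}k^{(N-1)/(N+1)}\right\}. \tag{7}
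$$
*There are $c,C,k_0$, depending only on $N$ and $A$, such that for all $\omega\ge0$, $g>0$, $k\ge k_0$ and $n\le ck$,*
$$
0\le E_n^{\rm c}-E_n\le Ce^{-ck}E_n .
$$
*For any fixed potential $V$ as in Eq. (3), multiple wells included, the second entry of (7) gives $0\le E_n^{\rm c}-E_n\le Ce^{-ck}$ for $n\le ck$, with $C$ and $k_0$ depending on $V$. For a fixed potential and level, the normalized Ritz functions, with suitable signs, converge geometrically in the energy norm.*

Since the $E_n^{\rm c}$ are upper bounds, minimizing them over $\Omega$ does at least as well as (7).

The proof shows that $T_k$ reproduces, with exponential accuracy, a number of oscillator states proportional to $k$. We take $\beta$ constant until the last step.

Put $s=y^2$ and write the formal solution of Eq. (5) as
$$
\chi=y^n\exp\Big(-\frac s2+\int_0^su_n\Big),\qquad u_n=\sum_{j\ge1}\delta^ju_{nj}(s).
$$
Substitution gives $\mathcal E=(2n+1)(1-2u_n(0))$ and
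$$
(1-D_n)u_n=u_n^2+\tfrac14\delta\beta-\tfrac14\delta^2\varepsilon^2s^{N-1}, \tag{8}
$$
where $D_n1=0$ and $D_ns^m=(m+n+\frac12)s^{m-1}$ for $m\ge1$. By induction $u_{nj}$ is a polynomial of degree at most $(N-1)j$, and $u_{n1}=\beta/4$. Hence $\deg\xi_{nj}\le2Nj+1$.

For $S>0$ we use the submultiplicative norm $\|\sum p_ms^m\|_S=\sum|p_m|S^m$. We also put $\kappa=\varepsilon S^{(N-1)/2}$ and $\Delta=\{y\in\mathbb C:|y|^2\le S\}$.

**Lemma 1.** *If $S\ge6Nk$, $\|\beta\|_S\le2$ and $\kappa\le1$, then*
$$
\sum_{j\le k}32^{-j}\|u_{nj}\|_S\le\frac18,\qquad \sum_{j\le k}32^{-j}\|u_{1j}-u_{0j}\|_S\le\frac1{2S}.
$$

*Proof.* On polynomials of degree at most $(N-1)k$ we have $\|D_n\|\le\frac12$ and $\|D_1-D_0\|\le1/S$. By (8), the sum $U(r)=\sum_{j\le k}r^j\|u_{nj}\|_S$ obeys $U\le2U^2+2r$ for $r\le1$. Since $U(0)=0$, continuity gives $U\le4r$ for $r\le1/32$.

The difference $v=u_1-u_0$ satisfies $(1-D_1)v=(u_0+u_1)v+(D_1-D_0)u_0$. The second sum, $X$, therefore obeys $X\le X/2+1/(4S)$. ∎

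Now take $S=6Nk$ and define the entire functions
$$
K_n(\delta,y)=y^n\exp\Big(\delta F+\sum_{j\le k}\delta^j\int_0^{y^2}u_{nj}\Big).
$$
Their Taylor coefficients in $\delta$, through order $k$, are the $\xi_{nj}$. On $\Delta$ we have $|F|\le\kappa|y|^2$, so Lemma 1 gives
$$
|K_n|\le|y|^ne^{|y|^2/4},\qquad |K_1/K_0|\le2|y|\qquad(|\delta|\le\tfrac1{32},\ y\in\Delta). \tag{9}
$$
We also note that, for a polynomial $P$ of degree $d\le S/2$,
$$
|P|\le Me^{|y|^2/4}\ \text{on }\Delta\quad\Longrightarrow\quad|P|\le Me^{|y|^2/4}\ \text{on }\mathbb C . \tag{10}
$$
This follows from the maximum principle for $P/y^d$ outside $\Delta$, where $(|y|^2/S)^{S/4}\le e^{(|y|^2-S)/4}$.

The next lemma is the key step. Its proof uses repeated division and integration by parts, in the manner of Bleistein's method for integrals [17].

**Lemma 2.** *Let $\frac12\le\beta\le2$ and $\kappa\le\frac1{64}$. There are $c_1\in(0,1]$ and $C$, depending only on $N$, with the following property. For every entire function $p$, some combination $\Xi$ of $\xi_{0j},\xi_{1j}$ ($j\le k$) satisfies*
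$$
|p(y)-\Xi(y)|\le Ce^{-c_1k}e^{|y|^2/4}\sup_\Delta|p|\qquad(y\in\Delta).
$$

*Proof.* Let
$$
\sigma=\partial_\delta\log K_0=\tfrac14\beta y^2+F+\sum_{2\le j\le k}j\delta^{j-1}\int_0^{y^2}u_{0j}.
$$
By Lemma 1 there is an absolute constant $r\le1/128$ such that the last sum is at most $|y|^2/64$ for $|\delta|\le4r$ and $y\in\Delta$. On this set $\sigma/y^2$ is holomorphic and
$$
|\sigma|\ge|y|^2/16 . \tag{11}
$$

Since $K_1/K_0=y+O(y^3)$, any holomorphic $f(\delta,y)$ can be written as
$$
f=a_0(\delta)+a_1(\delta)K_1/K_0+\sigma\tilde f,\qquad a_0=f(\delta,0),\quad a_1=\partial_yf(\delta,0),
$$
with $\tilde f$ holomorphic. Suppose $|f|\le M$ on $\Delta$. Then $|a_0|\le M$ and $|a_1|\le M/\sqrt S$. By (9), (11) and the maximum principle, $|\tilde f|\le64M/S$ on all of $\Delta$.

Because $\sigma K_0=\partial_\delta K_0$, integration by parts on $|\delta|=2r$ gives
$$
\oint fK_0\,d\delta=\oint(a_0K_0+a_1K_1)\,d\delta-\oint(\partial_\delta\tilde f)K_0\,d\delta .
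$$
Start with $f_0=p(y)/\delta$ on the annulus $r\le|\delta|\le3r$. Define $f_{i+1}=-\partial_\delta\tilde f_i$ for $m=\lfloor rS/128\rfloor$ steps, shrinking the annulus by $r/m$ on each side at each step. Cauchy's estimate gives
$$\sup|f_{i+1}|\le\frac{64m}{rS}\sup|f_i|\le\tfrac12\sup|f_i| .$$
Since $K_0(0,y)=1$, summing the steps yields
$$
p(y)=\frac1{2\pi i}\oint(\bar a_0K_0+\bar a_1K_1)\,d\delta+O\big(2^{-m}e^{|y|^2/4}\sup_\Delta|p|\big).
$$
Here the accumulated coefficients $\bar a_n(\delta)$ are independent of $y$ and bounded by $C\sup_\Delta|p|$.

Finally, replace each $K_n$ by $\sum_{j\le k}\delta^j\xi_{nj}$. By (9) on $|\delta|=4r$, the change on $|\delta|=2r$ is at most $2^{-k}\sqrt S\,e^{|y|^2/4}$. The integral is now the required $\Xi$. ∎

**Lemma 3.** *There are $\kappa_1,\eta\in(0,1)$, depending only on $N$, such that the following holds if $\frac12\le\beta\le2$ and $\kappa\le\kappa_1$. Let $v=Pe^{-y^2/2}$ have $L^2(dy)$ norm at most one, where the polynomial $P$ has definite parity and degree at most $\eta k$. Then some $\tilde v\in T_k$ of the same parity satisfies*
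$$
|v-\tilde v|+|v'-\tilde v'|\le Ce^{-ck}e^{-y^2/8}\qquad(y>0).
$$

*Proof.* For $0<t\le\frac12$, Mehler's formula gives $\sum_mt^m|H_m(y)|^2/(2^mm!)\le2e^{4t|y|^2}$. By the Cauchy–Schwarz inequality, $|P|^2\le2t^{-\eta k}e^{4tS}$ on $\Delta$. Choose $t$ and $\kappa_1$ small, and then $\eta$ small. Both $P$ and $p=e^FP$ are then bounded by $2e^{c_1k/2}$ on $\Delta$.

Take $\Xi$ from Lemma 2. If $N$ is odd, then $F$ is even and $\xi_{nj}$ has parity $(-1)^n$, so we keep only the part of $\Xi$ with the parity of $P$. If $N$ is even and $P$ is odd, we subtract the exponentially small constant $\Xi(0)$, which is a multiple of $\xi_{00}$. In all cases $\tilde v=e^{-F-y^2/2}\Xi$ defines an element of $T_k$. Using (10) for the second bound, we have
$$
|p-\Xi|\le Ce^{-c_1k/2}e^{|y|^2/4}\ \text{on }\Delta,\qquad |P|,|\Xi|\le Ce^{c_1k/2}e^{|y|^2/4}\ \text{on }\mathbb C .
$$
Derivatives are bounded by Cauchy's estimate on unit discs.

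For $0<y\le\sqrt S-1$, the first bound proves the claim, since $v-\tilde v=e^{-F-y^2/2}(p-\Xi)$ and $F\ge0$. For larger $y$, the second bound shows that $v$, $\tilde v$ and their derivatives are at most $Ce^{c_1k/2}e^{-y^2/5}$. This suffices, because $c_1k/2\le S/24$ and $\frac15-\frac18>\frac1{24}$. ∎

With the choice (7) we have $\frac12\le\beta\le1$ and $\kappa\le\kappa_0=(6N)^{(N-1)/2}A^{-(N+1)/2}$. Moreover, either $\beta=\frac12$ or $\kappa=\kappa_0$. We take $A$ so large that $\kappa_0\le\kappa_1$. Norms and scalar products are now in $L^2(dy)$, and $\|v\|_*^2=\langle v,(h+k)v\rangle$.

**Lemma 4.** *For $n\le ck$, the normalized $\psi_n$ is within $Ce^{-ck}$, in the norm $\|\cdot\|_*$, of a truncation of its Hermite expansion of degree at most $\eta k$.*

*Proof.* We use an Agmon estimate [18] in the Hermite index. Let $J=\lfloor\eta k/3\rfloor$. For a small constant $\theta\in(0,\frac12]$,
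$$
(1-\beta)y^2+\varepsilon^2y^{2N}\ge\theta(y^2-J). \tag{12}
$$
This is clear if $\beta=\frac12$. If $\kappa=\kappa_0$ and $\theta$ is small, then $\frac12\varepsilon^2y^{2N}=\frac12\kappa_0^2y^2(y^2/S)^{N-1}\ge2\theta y^2$ for $y^2\ge J/2$. Hence $\frac12\varepsilon^2y^{2N}\ge2\theta y^2-\theta J$ for all $y$. Adding the obvious inequality
$$
(1-\beta)y^2+\tfrac12\varepsilon^2y^{2N}\ge-\theta y^2 \tag{13}
$$
gives (12).

It follows that $h\ge\theta(-\partial_y^2+y^2-J)$. Thus $h+k\ge1$, and $h\ge\theta J$ on the span of the Hermite functions of index at least $J$.

The matrix elements $h_{ij}$ vanish for $|i-j|>2N$. Since $\varepsilon^2\le k^{1-N}$, the ladder operators give $|h_{ij}|\le C(1+\max(i,j))$ for $i,j\le2k$. By min–max, $\mathcal E_n=E_n/W\le C(n+1)\le\theta J/2$ for $n\le ck$.

Let $\gamma_i$ be the real Hermite coefficients of $\psi=\psi_n$. Let $w$ be the diagonal operator with entries $w_i=\exp(\tau\min\{(i-J)_+,J\})-1$, where $0<\tau\le1$. The eigenvalue equation gives
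$$
\tfrac12\theta J\|w\psi\|^2\le\langle w\psi,(h-\mathcal E_n)w\psi\rangle=-\tfrac12\sum_{i,j}h_{ij}(w_i-w_j)^2\gamma_i\gamma_j\le C\tau^2k\,(1+\|w\psi\|^2).
$$
For a small constant $\tau$ we obtain $\|w\psi\|\le1$, so $\sum_{i\ge2J}\gamma_i^2\le Ce^{-2\tau J}$.

Split $\psi=\psi_\le+\psi_>$ at index $3J$. Then $\langle\psi_>,(h-\mathcal E_n)\psi_>\rangle=-\langle\psi_>,h\psi_\le\rangle$, and the right side involves only indices within $2N$ of $3J$. Hence $\|\psi_>\|_*^2\le Cke^{-2\tau J}$. ∎

*Proof of Theorem 1.* By Lemmas 3 and 4, each $\psi_i$ with $i\le ck$ is within $Ce^{-ck}$, in $\|\cdot\|_*$, of an element of $T_k$ of the same parity. Extend this assignment linearly to the span of those $\psi_i$, $i\le n$, that have the parity of $\psi_n$.

A unit vector $\psi$ in this span has $\|\psi\|_*^2\le\mathcal E_n+k\le Ck$, and it is moved by at most $C\sqrt k\,e^{-ck}$. So the map is injective and changes Rayleigh quotients by an exponentially small amount. Min–max gives $E_n^{\rm c}-E_n\le CWe^{-ck}$. Since $E_n\ge\max\{\omega,c\,g^{2/(N+1)}\}$, we have $W\le CkE_n$, which proves the first assertion.

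For a general $V$, the polynomial (3) has degree at most $N-2$ in $s$, and $\|\beta-1\|_S=O(k^{-2/(N+1)})$. The degree bounds and Lemma 1 are unchanged. Also $\|u_{n1}-\frac14\|_S\to0$, so (11) and Lemmas 2 and 3 still hold. In Lemma 4, the bounds on $h_{ij}$ follow from $\|\beta\|_S\le2$. Inequality (13) holds for large $k$ because $V-\frac12g^2x^{2N}\ge-Cx^2$. The same argument therefore applies.

Finally, let $v_i$ be the orthonormal Ritz functions, and let $\Pi_n$ project onto $\psi_0,\dots,\psi_n$. Expanding in eigenfunctions gives
$$
(E_{n+1}-E_n)\sum_{i\le n}\|(1-\Pi_n)v_i\|^2\le\sum_{i\le n}(E_i^{\rm c}-E_i).
$$
Used for $n$ and $n-1$, this shows that $\pm v_n\to\psi_n$ geometrically in $L^2$. The identity $\langle v_n-\psi_n,(H-E_n)(v_n-\psi_n)\rangle=E_n^{\rm c}-E_n$ then gives convergence in the energy norm. ∎

Apart from the constant in the exponent, the ansatz of Refs. [8, 9] cannot do better, however its polynomial and its frequency are chosen.

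**Theorem 2.** *Fix $\omega\ge0$, $g>0$ and $n$. There is $C$ such that, for all large $d$, all $W>0$ and all polynomials $P$ of degree at most $d$,*
$$
\sup_{x\ge0}\big|\psi_n-e^{-F-Wx^2/2}P\big|\ge e^{-Cd}.
$$
*Consequently, for $n=0,1$ and large $k$, $\;e^{-Ck}\le\inf_\Omega E_n^{\rm c}-E_n\le e^{-ck}$.*

*Proof.* Scale to $g=1$, and put $v=e^{-F-Wx^2/2}P$ and $L=d^{1/(N+1)}$. Let $\rho$ be the supremum; we may assume $\rho\le1$. Then $|P|\le Ce^{d+WL^2/2}$ on $[0,L]$. Bernstein's growth lemma for polynomials gives
$$
|P(z)|\le Ce^{d+WL^2/2}(7|z|/L)^d\qquad(|z|\ge L). \tag{14}
$$
Thus $|v(2L)|\le C^de^{-3WL^2/2}$, whereas the WKB asymptotics [19] give $|\psi_n(2L)|\ge e^{-Cd}$. This proves the bound when $WL^2\ge Bd$, for a large constant $B$.

Suppose instead that $WL^2\le Bd$. Choose a multiple $\vartheta$ of $2\pi/(N+1)$ in $[\pi/4,3\pi/4]$; one exists for every $N\ge2$. The function $\phi(t)=\psi_n(te^{i\vartheta})$ satisfies
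$$-\phi''+(e^{4i\vartheta}\omega^2t^2+t^{2N})\phi=e^{2i\vartheta}E_n\phi .$$
If it decayed as $t\to\infty$, multiplying by $e^{-2i\vartheta}\bar\phi$ and taking real parts would give
$$
\cos2\vartheta\int_0^\infty\big(|\phi'|^2+(\omega^2t^2+t^{2N})|\phi|^2\big)=E_n\int_0^\infty|\phi|^2 .
$$
This is impossible, because $\cos2\vartheta\le0<E_n$. So $\phi$ is a dominant solution and $|\phi|\to\infty$ [19].

On this ray $F$ is positive. Since $N+1>2$, Eq. (14) shows that $|v(RLe^{i\vartheta})|\le C$ for a large constant $R$. Hence $|v-\psi_n|\ge1$ at that point when $d$ is large.

The entire function $v-\psi_n$ is at most $e^{Cd}$ on $|z|\le2RL$ and at most $\rho$ on $[0,2RL]$. The two-constants theorem in the slit disc gives $1\le\rho^{c}e^{Cd}$, which proves the bound.

For $n=0,1$, the spectral gap in each parity sector bounds the energy error below by a constant times the squared $Q$-distance of the normalized trial function from $\mathbb C\psi_n$. Taking $d=2Nk+1$ gives the lower bound on the energy error. The upper bound is Theorem 1. ∎

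We next show that optimizing the integration constants is already enough for convergence, with no tuning of $\Omega$.

**Theorem 3.** *Fix $N\ge2$, $\omega\ge0$, $g>0$, $W>0$ and $n\in\{0,1\}$. For every $\nu<2/(N+1)$,*
$$
0\le E_n^{\rm b}-E_n\le C\exp(-k^\nu).
$$
*The normalized minimizers converge in the energy norm with a bound of the same form.*

For the quartic potential, this allows any exponent below $2/3$, compared with $1/3$ in Ref. [5].

*Proof.* For arbitrary $\mathcal E$, let $\chi$ solve Eq. (5) with the stated initial data, and put $\mathcal U(\delta,\mathcal E)=e^{(\delta-1)F}\chi$. Suppose $|\delta|\le\frac14$ and $\mathcal E$ is bounded. Then $|\chi''|\le\varrho^2|\chi|$ with $\varrho=C(1+y)+|\delta|F'$. The quantity $I=\varrho^2|\chi|^2+|\chi'|^2$ obeys $I'\le2(\varrho+\varrho'/\varrho)I$, so
$$
|\mathcal U|+|\mathcal U'|\le C\exp\big(-(1-2|\delta|)F+Cy^2\big).
$$
Thus the asymptotic factor of the ansatz makes every solution normalizable. In particular, $\mathcal U$ is bounded and holomorphic in both variables, in the energy norm.

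Fix $\Theta<(N+1)\pi/4$. By (6) and (F1), $\Phi(\delta)=\mathcal U(\delta,\mathcal E(\delta))$ is bounded and holomorphic on a sector $|\arg\delta|\le\Theta$, $0<|\delta|\le r$, of the logarithmic Riemann surface.

For $0<\delta\le1$ the eigenvalue of (5) is simple. Analytic perturbation theory [20] therefore continues $\chi$ to a neighborhood of $[r/2,1]$. The factor $e^{(\delta-1)F}$ is a bounded multiplier for $\operatorname{Re}\delta<1$. Near $\delta=1$, multiplying (5) by $e^F\bar\chi$ gives
$$
\int_0^\infty|(e^{F/2}\chi)'|^2+\int_0^\infty\Big(\operatorname{Re}(by^2-\mathcal E)+(\operatorname{Re}\delta^2-\tfrac14)F'^2\Big)e^F|\chi|^2=0,
$$
which bounds $\|e^{F/2}\chi\|_Q$ locally uniformly. So $\Phi$ continues to a neighborhood of $[r/2,1]$, and $\Phi(1)$ is a nonzero multiple of $\psi_n$.

Let $\mathcal E_k(\delta)$ be (6) with $\Lambda_n$ replaced by its Taylor polynomial of order $k$. Put $\rho=c\,k^{-(N-1)/2}$ with $c$ small. By (F1), $\mathcal E_k$ is bounded on the disc $|\delta|\le2\rho$, and $|\mathcal E-\mathcal E_k|\le C2^{-k}$ on the arc $|\delta|=\rho$ of the sector.

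The Taylor coefficients of $\mathcal U(\delta,\mathcal E_k(\delta))$ through order $k$ are the $\varphi_{nj}$, because they solve the same initial value problems. Cauchy's estimate therefore gives
$$
\Big\|\Phi(\delta)-\sum_{j\le k}\delta^j\varphi_{nj}\Big\|_Q\le C2^{-k}\qquad(|\delta|=\rho,\ |\arg\delta|\le\Theta).
$$

Let $\ell$ be any linear functional of norm one that annihilates $\varphi_{n0},\dots,\varphi_{nk}$, and let $G=\ell\circ\Phi$. For some $M$ independent of $k$ and $\ell$, we have $|G|\le M$ on the whole domain and $|G|\le M2^{-k}$ on the arc.

Set $z=(\delta/r)^{\pi/2\Theta}$ and $z_k=(\rho/r)^{\pi/2\Theta}$. The harmonic function $\operatorname{Re}(z^{-1}-z)$ vanishes on the sides and on the outer arc of the sector. It is at most $1/z_k$ on $|\delta|=\rho$. By the maximum principle,
$$
\log|G/M|\le-kz_k\log2\;\operatorname{Re}(z^{-1}-z)\qquad(\rho\le|\delta|\le r).
$$
Hence $|G|\le Me^{-ckz_k}$ on a fixed disc around $r/2$. The three-circles theorem, applied along a fixed chain of discs, carries this bound to $\delta=1$ with a smaller $c$.

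By duality, the distance from $\psi_n$ to the span in (b) is at most $Ce^{-ckz_k}$. Here $kz_k=c\,k^{1-(N-1)\pi/4\Theta}$, and the exponent tends to $2/(N+1)$ as $\Theta\to(N+1)\pi/4$. The variational principle and the spectral gap complete the proof. ∎

Our last result concerns the unmodified quartic method.

**Theorem 4.** *Let $N=2$, and fix $\omega\ge0$, $g>0$ and $n\in\{0,1\}$. Take $W=Ag^{2/3}k^{1/3}$ with $A$ sufficiently large, and give $\psi_n$ the initial data of Eq. (5). Then*
$$
\|\psi_n^{(k)}-\psi_n\|_Q+|E_n^{\rm a}-E_n|+\Big|W\sum_{j\le k}\mathcal E_{nj}-E_n\Big|\le C\exp(-ck^{1/3}).
$$
*In particular, $\inf_\Omega E_n^{\rm a}\to E_n$.*

*Proof.* We adapt the contour argument of Ref. [5] to wave functions. Scale to $g=1$, so that $\varepsilon^2=1/(A^3k)$. Powers of $k$ are harmless in what follows.

*Reduction to an interval.* By (9) and (10), $|\xi_{nj}|\le C\sqrt k\,32^je^{|y|^2/4}$ on $\mathbb C$ for $j\le k$. So for a large absolute constant $B\ge12$, the part of $\psi_n^{(k)}$ beyond $Y=[0,\sqrt{Bk}]$ has norm $O(e^{-ck})$. The same is true of $\psi_n$, which decays like $e^{-x^3/3}$. It suffices to work in $H^1(Y)$. We take $A$ so large that $F\le k/4$ on $Y$.

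Let $R=1+c_0/W^2$, with $c_0$ a small constant. Divide the disc $|\delta|\le R$ into
$$\Sigma=\{\tfrac12\le|\delta|\le R,\ |\arg\delta|\le\pi/10\}$$
and the closure $\Sigma'$ of its complement.

*The exact solution on $\Sigma$.* In the variable $x$, Eq. (5) has the potential $ax^2+\delta^2x^4$, where $a=W^2b$ and $\operatorname{Re}a\ge-c_0$. For small $c_0$, the parameter $\alpha=a\delta^{-4/3}$ lies either well inside the disc of (F2) or in $|\arg\alpha|\le13\pi/20$. So the eigenvalue and the eigenfunction $\chi$ are holomorphic on $\Sigma$. By (F1) and compactness, the eigenvalue has modulus at most $C\tau^2$, where $\tau^4=1+|a|$.

Take $|\delta|=R$ in $\Sigma$ and, by symmetry, $\operatorname{Im}\delta\ge0$. Then $\operatorname{Re}(e^{i\pi/4}a)\ge(|a|-2c_0)/\sqrt2$ and $\operatorname{Re}(e^{i\pi/4}\delta^2)\ge\cos(9\pi/20)$. Multiplying the equation by $e^{i\pi/4}\bar\chi$ and taking real parts gives
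$$
\|\chi_x\|^2+\tau^4\|x\chi\|^2\le C\tau^2\|\chi\|^2 .
$$
At least half of $\|\chi\|^2$ therefore lies in $|x|\le C/\tau$. There $|\chi_{xx}|\le C\tau^2|\chi|$, so Gronwall's inequality and the initial data give $|\chi|\le C\sqrt W$. Hence $\|\chi\|_{H^1(Y)}\le k^C$ on this arc.

*An approximate solution on $\Sigma'$.* Here $0.3\le|b|\le3$ and $|\arg b|\le2\pi/3$. Rescaling $y$ by $b^{1/4}$ reduces (5) to the case $\beta=0$ with coupling $\lambda$. Apply Lemma 1 to that problem with $S=2Bk$, $\kappa=1$ and expansion parameter $t$, where $t^2=\lambda S=O(B/A^3)$. Only even powers of $t$ occur. Let $\tilde u$ be the series (8) truncated at order $k$, and put
$$
\tilde\chi=y^n\exp\Big(-\frac s2+\int_0^s\tilde u\Big),\qquad s=b^{1/2}y^2 .
$$
This function is holomorphic on $\Sigma'$ and agrees with the formal solution through order $\delta^k$. On $Y$ we have $\operatorname{Re}s\ge|s|/2$ and $|\tilde u|\le\frac18$, so $\|\tilde\chi\|_{H^1(Y)}\le k^C$.

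By Lemma 1, the residual of $\tilde u$ in (8) is at most $(32|t|)^{k+1}$. On $\Sigma\cap\Sigma'$ we have $|\arg\lambda|\le6\pi/5$, so (F1) bounds the error of the truncated eigenvalue by $(C|t|)^{k+1}$.

On this common boundary, $\chi$ and $\tilde\chi$ therefore solve equations $\chi''=q\chi$ with the same initial data. The two coefficients $q$ are $O(Bk)$ on $Y$ and differ by at most $CS(C|t|)^{k+1}$. Gronwall's inequality amplifies this difference by at most $e^{CBk}$. For large $A$ we obtain $\|\chi-\tilde\chi\|_{H^1(Y)}\le4^{-k}$ there.

*The contour integral.* Taking residues at $\delta=0$ and $\delta=1$ gives
$$
\psi_n^{(k)}-\psi_n=\frac1{2\pi i}\oint_{\partial\Sigma'}\frac{e^{(\delta-1)F}\tilde\chi\,d\delta}{\delta^{k+1}(1-\delta)}+\frac1{2\pi i}\oint_{\partial\Sigma}\frac{e^{(\delta-1)F}\chi\,d\delta}{\delta^{k+1}(1-\delta)} .
$$
The common boundary is traversed in opposite directions and contributes at most $2^{-k+o(k)}$. The circle $|\delta|=R$ contributes at most
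$$k^Ce^{k(R-1)/4}R^{-k}\le k^Ce^{-c_0k/2W^2}.$$
This proves the bound for the wave function, and hence for $E_n^{\rm a}$. The same contour formula, with the truncated and exact eigenvalues as numerators, gives the bound for the energy series. ∎

## IV. Conclusions

References [8, 9] gave numerical evidence that the three-scale expansion is accurate for the two lowest levels of three potentials. We have proved that their prescription converges for the quartic potential. Optimizing the integration constants makes it converge for every degree, at any trial frequency.

With an optimized frequency, the same perturbative functions determine a number of levels proportional to $k$ with error $e^{-ck}$. This holds for every confining even polynomial potential of degree at least four, and uniformly in the coupling for the single wells of Ref. [9]. For those wells, the ansatz admits no faster than geometric rate.

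We have not optimized the constant $c$, and we do not claim that it exceeds the one attainable with a scaled oscillator basis. Whether the unmodified estimate (a) converges for $N\ge3$ is not decided here.
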